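\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ent}{\mathbf{Ent}}
\newcommand{\w}{\mathrm{w}}
\renewcommand{\v}{\mathrm{v}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TC}{\mathbb{T}^{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ka}{[\omega_0]}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[The delta criterion without the J-equation]{The delta criterion for
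weighted cscK metrics without solving the J-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delcroix and Jubert gave a criterion for the existence of weighted cscK
metrics in terms of a reduced delta invariant. We show on a quadric that the
criterion is false as printed: its convexity hypothesis has the wrong sign.
We give a short proof of the corrected criterion, and remove the assumption
that the first weight varies slowly. The proof neither solves the J-equation
nor estimates its solutions. It smooths a weak subsolution, which is obtained
from Yau's theorem and Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

The delta invariant of Fujita and Odaka \cite{FO} has an analytic counterpart,
due to Zhang \cite{Zha}, which is the best constant in the comparison of
entropy with energy. Delcroix and Jubert \cite{DJ} defined a version
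$\delta_\v^{\TC}$ that allows for a weight and is reduced modulo a torus. Their
main result on weighted cscK metrics, \cite[Theorem~1.4]{DJ}, deduces the
coercivity of the weighted Mabuchi functional from a lower bound on this
invariant. That theorem is the subject of this article.

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, on which a
compact torus $\T$ acts by reduced automorphisms. Let $\omega_0$ be an
invariant K\"ahler form with moment polytope $\Delta$, and let $\v>0$ and $\w$
be smooth functions on $\Delta$. Put
$s(\ka)=\sup\{s\mid 2\pi c_1(X)-s\ka>0\}$. The remaining notation is recalled
in Section~\ref{sec_setting}.

\begin{thm}\label{thm_main}
Suppose that the weighted Futaki invariant $\mathbf F_{\v,\w}$ is zero. Let
$\delta<\delta_\v^{\TC}(\ka)$ be such that $\Theta=\delta\ka-2\pi c_1(X)$ is a
K\"ahler class, with moment polytope $\Delta_\Theta$. On
$\Delta\times\Delta_\Theta$, set
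\[
\check\w(x,y)=\delta n-\tfrac12\w(x)+\langle d\log\v(x),\delta x-y\rangle .
\]
Suppose that
\begin{equation}\label{eq_numerical}
\inf\check\w+(n-1)(s(\ka)-\delta)>0
\end{equation}
and, if $n\ge2$, that $\check\w$ is concave in $x$. Then $\M_{\v,\w}$ is
$\TC$-coercive. If in addition $\v$ is log concave, then $\ka$ contains a
$(\v,\w)$-cscK metric.
\end{thm}

The case $n=1$ contains the second case of \cite[Theorem~1.4]{DJ}, where
$X=\bbP^1$. For $n\geq 2$, the statement differs from the first case of that
theorem in two ways. The hypothesis
$1+\langle d\log\v(x),x-x'\rangle\ge0$ has been removed, as its authors
expected it could be. More importantly, \cite{DJ} asks that $\check\w$ be
\emph{convex} in $x$. We do not prove that version, because it is false.

\begin{prop}\label{prop_quadric}
Let $X$ be the smooth quadric of dimension four, $\T$ a maximal torus,
$\ka=2\pi c_1(X)$ and $\v\equiv1$. There is a weight $\w$ for which all the
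hypotheses of the first case of \cite[Theorem~1.4]{DJ} hold, while $\M_{1,\w}$
is unbounded from below and no $(1,\w)$-cscK metric exists in $\ka$.
\end{prop}

The sign is lost in the first lemma of \cite[Section~5.3]{DJ}. The computation
there requires an upper bound for the Laplacian of
$\check\w(\mu_\varphi,\mu_\theta)$, and a lower bound is used instead. So
concavity is the hypothesis which that computation needs. For cscK metrics,
extremal metrics and K\"ahler--Ricci solitons, $\check\w$ is affine in $x$ and
the correction changes nothing.

The substance of Theorem~\ref{thm_main} is the following lower bound.

\begin{thm}\label{thm_J}
Let $n\ge2$, let $\theta$ be an invariant K\"ahler form with moment map
$\mu_\theta$, and let $\hat\w\in C^\infty(\Delta)$. On
$\Delta\times\mu_\theta(X)$, set
\begin{equation}\label{eq_W}
W(x,y)=\tfrac12\hat\w(x)-\langle d\log\v(x),y\rangle .
\end{equation}
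Suppose that $W$ is concave in $x$, that $\J^\theta_{\v,\hat\w}$ is unchanged
by adding constants, and that some invariant K\"ahler form $\chi\in\ka$
satisfies
\begin{equation}\label{eq_cone}
W(\mu_\chi,\mu_\theta)\,\chi^{n-1}-(n-1)\,\theta\wedge\chi^{n-2}>0 .
\end{equation}
Then $\J^\theta_{\v,\hat\w}$ is bounded from below.
\end{thm}

Without weights this is a theorem of Song and Weinkove \cite{SW}, following
Chen \cite{Ch1} and Weinkove \cite{Wei}. Their proof, its elliptic version by
Li, Shi and Yao \cite{LSY}, and the argument of \cite{DJ} all construct a
smooth solution of the J-equation. This takes a flow or a continuity method, a
second order estimate, a uniform estimate and Evans--Krylov theory.

We need none of these steps. Yau's theorem and Brouwer's theorem give a weak
subsolution, possibly unbounded. Cutting it off at height $-t$ and smoothing
gives a K\"ahler potential of size $t$. One integration by parts shows that
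the differential of the functional at this potential has size $O(1/t)$. By
convexity, that is enough for a lower bound. The only nonlinear existence
results used for coercivity concern the unweighted Monge--Amp\`ere equation:
Yau's theorem \cite{Yau} and Chen's approximate geodesics \cite{Ch2}. The last
step, from coercivity to a metric, is quoted from \cite{DJL}, as it is in
\cite{DJ}.

Several ingredients come from earlier work. The reduction of
Theorem~\ref{thm_main} to Theorem~\ref{thm_J} is that of \cite{SW,LSY,DJ}, and
convexity along geodesics is due to Chen \cite{Ch1} and Lahdili \cite{Lah2}.
We include proofs of both. The unweighted case of Lemma~\ref{lem_weak} is
contained in recent work of Liu \cite{Liu}, who combines a Lamari-type duality
with Monge--Amp\`ere equations; this use of Yau's theorem goes back to Chiose
\cite{Chi} and Popovici \cite{Pop}. We replace duality by the fixed point
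argument of equilibrium theory \cite{Deb}, which is insensitive to the weights.
The smoothing follows B\l ocki--Ko\l odziej \cite{BK} and G.~Chen \cite{GC}.
Integration by parts along a segment under the cone condition was used by Sun
\cite{Sun} for smooth solutions. Our contribution is to combine these tools so
that no solution is needed.

Section~\ref{sec_setting} fixes notation and computes a second variation.
Section~\ref{sec_proof} proves Theorems~\ref{thm_main} and~\ref{thm_J}.
Section~\ref{sec_quadric} proves Proposition~\ref{prop_quadric}, and is not
used elsewhere.

\section{Weighted K\"ahler geometry}\label{sec_setting}

\subsection{Weighted setting}

We use the conventions of \cite{DJ}, so $dd^c=2i\partial\bar\partial$. A moment
map of an invariant closed real $(1,1)$-form $\rho$ satisfies
$d\langle\mu_\rho,\xi\rangle=-\iota_\xi\rho$ for $\xi\in\mathfrak t$. Moment
maps are normalized linearly in $\rho$, canonically on $2\pi c_1(X)$, and so
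that $\langle\mu_{dd^ch},\xi\rangle=d^ch(\xi)$.

Let $\K$ be the set of smooth invariant $\varphi$ with
$\omega_\varphi=\omega_0+dd^c\varphi>0$. The map $\mu_\varphi=\mu_0+d^c\varphi$
has image $\Delta$, and the Duistermaat--Heckman measure
$(\mu_\varphi)_*\omega_\varphi^n$ does not depend on $\varphi$. With
$\vol_\v=\int_X\v(\mu_0)\omega_0^n$, put
\begin{align*}
\MA_\v(\varphi)&=\v(\mu_\varphi)\omega_\varphi^n/\vol_\v, &
\Lambda_{\varphi,\v}\rho&=\tr_{\omega_\varphi}\rho
 +\langle d\log\v(\mu_\varphi),\mu_\rho\rangle,\\
\Ric_\v(\omega_\varphi)&=\Ric(\omega_\varphi)-\tfrac12dd^c\log\v(\mu_\varphi), &
\scal_\v(\omega_\varphi)&=2\Lambda_{\varphi,\v}\Ric_\v(\omega_\varphi).
\end{align*}
The metric $\omega_\varphi$ is $(\v,\w)$-cscK when
$\scal_\v(\omega_\varphi)=\w(\mu_\varphi)$.

\subsection{Weighted functionals and the reduced delta invariant}

The functionals $\M_{\v,\w}$ and $\J^\rho_{\v,\w}$ vanish at $0$. Their
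differentials at $\varphi$ are, respectively, the measures
\[
\big(\w(\mu_\varphi)-\scal_\v(\omega_\varphi)\big)\MA_\v(\varphi),
\qquad
\big(2\Lambda_{\varphi,\v}\rho-\w(\mu_\varphi)\big)\MA_\v(\varphi).
\]
We abbreviate $\J=\J^{\omega_0}_{\v,\tilde\v}$, where
$\tilde\v(x)=2(n+\langle d\log\v(x),x\rangle)$. It depends only on
$\omega_\varphi$, and $\J_{\TC}(\varphi)$ denotes its infimum over the
$\TC$-orbit of $\omega_\varphi$. A functional is $\TC$-coercive if it is at
least $\varepsilon\J_{\TC}-C$ for some $\varepsilon>0$ and $C$. The entropy and
the reduced delta invariant are
\begin{gather*}
\ent_\v(\varphi)=\int_X\log\frac{\MA_\v(\varphi)}{\MA_\v(0)}\,\MA_\v(\varphi),\\
\delta_\v^{\TC}(\ka)=\sup\big\{\delta\mid
 \ent_\v-\delta\J_{\TC}\text{ is bounded below on }\K\big\}.
\end{gather*}
The condition $\mathbf F_{\v,\w}=0$ means that the differential of
$\M_{\v,\w}$ annihilates the affine functions of $\mu_\varphi$. It does not
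depend on $\varphi$, and it makes $\M_{\v,\w}$ invariant under constants and
under $\TC$ \cite{Lah1}.

\subsection{Second variation of the weighted energy}

Let $\theta$ be any invariant closed real $(1,1)$-form with a moment map, let
$\hat\w\in C^\infty(\Delta)$, and define $W$ by \eqref{eq_W}. The differential
of $\cJ=\frac12\J^\theta_{\v,\hat\w}$ is $f_\varphi\MA_\v(\varphi)$, where
\[
f_\varphi=\tr_{\omega_\varphi}\theta-W(\mu_\varphi,\mu_\theta).
\]
If $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $\theta$ with respect
to $\omega_\varphi$, we put $p_\varphi=f_\varphi-\lambda_1$. Condition
\eqref{eq_cone} for $\chi=\omega_\varphi$ says that $p_\varphi<0$.

\begin{lem}\label{lem_variation}
For $\varphi\in\K$ and smooth invariant functions $u,u'$,
\[
\frac{d}{ds}\Big|_{s=0}\int_Xu'f_{\varphi+su}\,\MA_\v(\varphi+su)
=\frac n{\vol_\v}\int_Xdu'\wedge d^cu\wedge\Sigma,
\]
where $\Sigma=\v(\mu_\varphi)\big(W(\mu_\varphi,\mu_\theta)\omega_\varphi^{n-1}
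-(n-1)\theta\wedge\omega_\varphi^{n-2}\big)$.
\end{lem}

\begin{proof}
Write $\omega=\omega_\varphi$ and $g=\v W$, so that
$\vol_\v f_\varphi\MA_\v(\varphi)=n\v\,\theta\wedge\omega^{n-1}-g\,\omega^n$.
Fix a basis $(\xi_a)$ of $\mathfrak t$, and let a subscript $a$ denote
$\partial/\partial x_a$. The derivative of this form in the direction $u$ is
\[
-n\,dd^cu\wedge\Sigma+\sum_ad^cu(\xi_a)\,\Gamma^a,
\qquad \Gamma^a=n\v_a\,\theta\wedge\omega^{n-1}-g_a\,\omega^n .
\]
Since $\partial g/\partial y_a=-\v_a$, the moment map equations give
$n\,d\Sigma=\sum_a\iota_{\xi_a}\Gamma^a$. Since $\Gamma^a$ has top degree,
$d^cu(\xi_a)\Gamma^a=d^cu\wedge\iota_{\xi_a}\Gamma^a$. So the derivative equals
$-n\,d(d^cu\wedge\Sigma)$, and Stokes' formula concludes.
\end{proof}

Taking $u'=1$ shows that $\int_Xf_\varphi\MA_\v(\varphi)$ does not depend on
$\varphi$. Taking $u'=u$ and diagonalizing $\theta$ shows that, along any
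smooth path in $\K$,
\begin{equation}\label{eq_second}
\frac{d^2}{ds^2}\cJ(\varphi_s)\ge\int_X\big(f_{\varphi_s}\ddot\varphi_s
-p_{\varphi_s}|d\dot\varphi_s|^2_{\varphi_s}\big)\MA_\v(\varphi_s).
\end{equation}
Taking $\theta=0$ and $W=-1$ gives
\begin{equation}\label{eq_ibp}
\begin{split}
\frac{d}{ds}\Big|_{s=0}\int_Xu'\,\MA_\v(\varphi+su)
&=\int_Xu'\,\Lambda_{\varphi,\v}(dd^cu)\,\MA_\v(\varphi)\\
&=-\int_X\langle du',du\rangle_\varphi\,\MA_\v(\varphi).
\end{split}
\end{equation}
The next two identities follow from the symmetry of \eqref{eq_ibp}, by
comparing differentials. The first is the Chen--Tian formula of \cite{Lah1}.
\begin{equation}\label{eq_CT}
\M_{\v,\w}=\ent_\v-\J^{\Ric_\v(\omega_0)}_{\v,\w},
\qquad
\J^{dd^ch}_{\v,0}(\varphi)=2\int_Xh\,\big(\MA_\v(\varphi)-\MA_\v(0)\big).
\end{equation}

For $u\in\K$, let $D_u(s)=\int_X|du|^2_{su}\MA_\v(su)$. By \eqref{eq_ibp},
$\J(u)=2\int_0^1sD_u(s)\,ds\geq0$ and
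\[
I(u):=\int_Xu\,\big(\MA_\v(0)-\MA_\v(u)\big)=\int_0^1D_u(s)\,ds .
\]
Up to the bounded factor $\v$, the function $D_u$ is a combination of the
polynomials $s^k(1-s)^{n-1-k}$ with nonnegative coefficients. Integrating each
of them gives Aubin's inequality
\begin{equation}\label{eq_Aubin}
\int_0^1(1-s)D_u(s)\,ds\ge c_\v I(u),\qquad c_\v=\frac{\min\v}{(n+1)\max\v}.
\end{equation}

We also use the standard compactness of plurisubharmonic (psh) functions
\cite[Section~3.2]{Hor}. A sequence on a domain which is locally bounded above,
and does not tend to $-\infty$ locally uniformly, has a subsequence converging
in $W^{1,1}_{\rm loc}$ to a psh function. In particular, the $\omega_0$-psh
functions $u$ with $|\sup u|\le1$ are bounded in $L^1$.

\section{Existence of weighted cscK metrics via weak subsolutions}
\label{sec_proof}

\subsection{Existence of weighted cscK metrics}

We first deduce the criterion from Theorem~\ref{thm_J}.

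\begin{proof}[Proof of Theorem~\ref{thm_main}]
Choose an invariant K\"ahler form
$\theta=\delta\omega_0-\Ric_\v(\omega_0)+dd^ch$ in $\Theta$, and put
$\hat\w=\delta\tilde\v-\w$. Then $W=\check\w$ and
\[
2f_0=\w(\mu_0)-\scal_\v(\omega_0)+2\Lambda_{0,\v}(dd^ch).
\]
By \eqref{eq_ibp} and $\mathbf F_{\v,\w}=0$, we have $\int_Xf_0\MA_\v(0)=0$.
So $\cJ$ is unchanged by adding constants.

We claim that $\cJ$ is bounded below. If $n=1$, then
$p_\varphi=-\check\w(\mu_\varphi,\mu_\theta)<0$ for all $\varphi$, and
$\cJ(s\varphi)$ is convex in $s$ by \eqref{eq_second}. Normalizing
$\sup\varphi=0$, we get $\cJ(\varphi)\ge\int_X\varphi f_0\MA_\v(0)\ge-C$.

If $n\ge2$, let $c=\inf\check\w$. By \eqref{eq_numerical}, the class
$c\ka-(n-1)\Theta$ contains an invariant K\"ahler form $\gamma$. Hence $c>0$,
and $\chi=(\gamma+(n-1)\theta)/c$ is a K\"ahler form in $\ka$ with
$c\chi>(n-1)\theta$. This implies \eqref{eq_cone}, so Theorem~\ref{thm_J}
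gives the claim.

By \eqref{eq_CT} and linearity,
\[
\M_{\v,\w}=\ent_\v-\delta\J+2\cJ+O(1)\ge\ent_\v-\delta\J-C .
\]
There is $\delta'>\delta$ with $\ent_\v\ge\delta'\J_{\TC}-C$. Since
$\M_{\v,\w}$ is $\TC$-invariant, we may evaluate it at a point of the orbit
where $\J\le\J_{\TC}+1$. This gives
$\M_{\v,\w}\ge(\delta'-\delta)\J_{\TC}-C$.

Finally, \cite[Theorem~1.1]{DJL} (see also \cite{HL}) states that a
$(\v,\w)$-cscK metric exists in $\ka$ if $\v$ is log concave and $\M_{\v,\w}$
is invariant under constants and $\TC$-coercive. Coercivity is measured there
by the distance $d_1$ on normalized potentials. This is equivalent to ours by
\cite[Proposition~5.5]{DR}, since $\J=2\int_0^1sD_u(s)\,ds$ is comparable to
its unweighted version.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm_J}.
A change of reference form changes $\cJ$ by a constant, so we take
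$\omega_0=\chi$. Thus, for some $\eta>0$ and all $\varphi\in\K$,
\begin{equation}\label{eq_standing}
p_0\le-\eta,\qquad p_\varphi\le f_\varphi,\qquad
\int_Xf_\varphi\,\MA_\v(\varphi)=0 .
\end{equation}

\subsection{A weak subsolution}

\begin{lem}\label{lem_weak}
There is an invariant $\omega_0$-psh function $\psi$ with $\sup\psi=0$ and the
following property. If $A$ is the absolutely continuous part of
$\omega_0+dd^c\psi$ and $\mu_\psi=\mu_0+d^c\psi$, then almost everywhere
\[
\mu_\psi\in\Delta,\qquad A>0,\qquad \tr_A\theta\le W(\mu_\psi,\mu_\theta).
\]
\end{lem}

\begin{proof}
Let $(\Omega_i)_{i\ge1}$ be $C^0$-dense among the smooth positive invariant
volume forms of mass $\int_X\omega_0^n$. Fix $N$, and let $S\subset\R^N$ be the
simplex of probability vectors. For $c\in S$, Yau's theorem \cite{Yau} gives a
unique K\"ahler potential $\varphi_c$ with
$\omega_{\varphi_c}^n=\sum c_i\Omega_i$ and $\sup\varphi_c=0$. It is invariant
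by uniqueness, and $C^2$-continuous in $c$ by the implicit function theorem.
Define $e:S\to\R^N$ by
\[
e_i(c)=\int_X\v(\mu_{\varphi_c})f_{\varphi_c}\,\Omega_i .
\]
By \eqref{eq_standing}, $\langle e(c),c\rangle=0$. Let $\pi$ be the nearest
point projection onto $S$. By Brouwer's theorem, some $c\in S$ satisfies
$c=\pi(c+e(c))$, that is, $\langle e(c),c'-c\rangle\le0$ for all $c'\in S$.
Hence $e_i(c)\le0$ for all $i\leq N$. Call the corresponding potential
$\varphi_N$, and put $g_N=\v(\mu_{\varphi_N})f_{\varphi_N}$.

The functions $g_N$ are uniformly bounded below and $\int_Xg_N\Omega_1\le0$,
so they are bounded in $L^1$. By density and invariance,
$\limsup\int_Xg_N\Omega\le0$ for every continuous top degree form
$\Omega\ge0$. Along a subsequence, $\varphi_N\to\psi$ in $W^{1,1}$, where
$\psi$ is invariant and $\omega_0$-psh with $\sup\psi=0$. In particular
$\mu_{\varphi_N}\to\mu_\psi$ in $L^1$, and $\mu_\psi\in\Delta$ almost
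everywhere.

In a local $\theta$-unitary frame, view $(1,1)$-forms as Hermitian matrices.
For Hermitian matrices $H>0$ and $B$, and a number $a>0$, expanding
$|\sqrt aH^{-1/2}-H^{1/2}B|^2\ge0$ gives
\[
a\tr H^{-1}\ge2\sqrt a\,\tr B-\tr(BHB).
\]
Apply this with $H=\omega_{\varphi_N}$, $a=\v(\mu_{\varphi_N})$ and $B$
constant, and let $N\to\infty$. We obtain the inequality of measures
\[
2\sqrt{\v(\mu_\psi)}\,\tr B-\tr\big(B(\omega_0+dd^c\psi)B\big)
\le\v(\mu_\psi)W(\mu_\psi,\mu_\theta).
\]
Take absolutely continuous parts, for a countable dense set of matrices $B$.
At almost every point, the inequality then holds for all $B$, with $A$ in
place of $\omega_0+dd^c\psi$. Taking for $B$ large multiples of the projection
onto $\ker A$ shows that $A>0$. Taking $B=\sqrt{\v(\mu_\psi)}A^{-1}$ gives the
trace bound.
\end{proof}

\subsection{Truncation and smoothing}

\begin{lem}\label{lem_smooth}
Let $C_0=\max|f_0|$. For every $t\ge2$ there is $u\in\K$ with
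\[
u\ge-t,\qquad|\sup u|\le1,\qquad p_u\le\frac1t,\qquad
f_u\le\frac1t+C_0\mathbf 1_{\{u<2-t\}} .
\]
\end{lem}

\begin{proof}
Extend $W$ to all $x\in\mathfrak t^*$ as
$\max_{x'\in\Delta}(W(x',y)-L|x-x'|)$, with $L$ large. The extension is
Lipschitz, and concave in $x$. Now $f_u$ and $p_u$ make sense for any local
function $u$ with $\omega_0+dd^cu>0$, invariant or not. At each point they are
\emph{convex functions of $(\mu_0+d^cu,\ \omega_0+dd^cu)$, nonincreasing in
the second argument}. Indeed, $H\mapsto\tr_H\theta$ is convex and
nonincreasing, and $\lambda_2+\dots+\lambda_n$ is the maximum of the
corresponding traces on complex hyperplanes.

Choose finitely many coordinate balls $U_\alpha$, each relatively compact in
its chart. Choose smooth functions $\beta_\alpha:\overline U_\alpha\to[-1,0]$,
equal to $-1$ near $\partial U_\alpha$, whose zero sets cover $X$. With $\psi$
as in Lemma~\ref{lem_weak}, let $\bar\psi_r(z)$ be the supremum of $\psi$ on
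the $\omega_0$-ball $B(z,r)$. This is a $\T$-invariant function. On
$\overline U_\alpha$, let $\psi_{\alpha,r}=\psi*\varrho_r$ be a standard
mollification at scale $r$. We take the support of $\varrho_1$ so small that
$\psi_{\alpha,r}\le\bar\psi_r$.

\emph{Step 1.} As $r\to0$, uniformly on
$G_{\alpha,r}=\overline U_\alpha\cap\{\bar\psi_r\ge-t-1\}$, we have
\begin{equation}\label{eq_Liouville}
\bar\psi_r-\psi_{\alpha,r}\to0,\qquad r\,(|d\psi|*\varrho_r)\to0 .
\end{equation}
To see this, take $r_j\to0$ and $z_j\in G_{\alpha,r_j}$. The functions
$\zeta\mapsto\psi(z_j+r_j\zeta)$ are nonpositive, their complex Hessians are at
least $-O(r_j^2)$, and their suprema on a fixed ball are at least $-t-1$. So a
subsequence converges in $W^{1,1}_{\rm loc}(\bbC^n)$ to a nonpositive psh
function. By Liouville's theorem the limit is a constant $\ell$. This gives the
second assertion, as well as $\psi_{\alpha,r_j}(z_j)\to\ell$. Hartogs' lemma
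gives $\limsup\bar\psi_{r_j}(z_j)\le\ell$, whence the first assertion.

\emph{Step 2.} Since $\omega_0$, $\mu_0$ and the vector fields in $\mathfrak t$
are smooth,
\begin{align*}
\omega_0+dd^c\psi_{\alpha,r}&\ge A*\varrho_r-O(r),\\
\mu_0+d^c\psi_{\alpha,r}&=\mu_\psi*\varrho_r+O\big(r+r\,|d\psi|*\varrho_r\big).
\end{align*}
Lemma~\ref{lem_weak} implies $A\ge\theta/C$. On forms with such a lower bound,
$f$ is uniformly Lipschitz in all its arguments, the base point included.
Jensen's inequality, Lemma~\ref{lem_weak} and \eqref{eq_Liouville} therefore
give $f_{\psi_{\alpha,r}}\le o(1)$ on $G_{\alpha,r}$.

Fix $\kappa\in(0,\frac12)$ small, and then $r$ small. The functions
$u_\alpha=\psi_{\alpha,r}+\kappa\beta_\alpha$ then satisfy, on $G_{\alpha,r}$,
\[
\omega_0+dd^cu_\alpha>0,\qquad p_{u_\alpha}\le f_{u_\alpha}\le1/t,\qquad
0\le\bar\psi_r-\psi_{\alpha,r}<\kappa/4 .
\]

\emph{Step 3.} Let $\tilde u(z)$ be the regularized maximum
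\cite[Lemma~I.5.18]{Dem}, with parameter $\kappa/4$, of the constant $-t$ and
of the $u_\alpha(z)$ with $z\in U_\alpha$. The regularized maximum is smooth,
convex and nondecreasing, and commutes with adding a constant. It exceeds the
maximum by an amount in $[0,\kappa/4]$. It ignores any entry that lies more
than $\kappa/2$ below the maximum.

Thus $u_\alpha$ is ignored outside $G_{\alpha,r}$, by comparison with $-t$. It
is also ignored near $\partial U_\alpha$, by comparison with an entry whose
$\beta$ vanishes. The constant is ignored where $\bar\psi_r\ge1-t$. In
particular $\tilde u$ is smooth. At each point, $d\tilde u$ is a convex
combination of the differentials of the entries that are not ignored, and
$dd^c\tilde u$ dominates the same combination of their Hessians. Since $p_0<0$
and $f_0\le C_0$, convexity shows that $\tilde u$ is a K\"ahler potential with
\begin{gather*}
\tilde u\ge-t,\qquad|\tilde u-\max(\bar\psi_r,-t)|\le1,\\
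p_{\tilde u}\le1/t,\qquad
f_{\tilde u}\le1/t+C_0\mathbf 1_{\{\bar\psi_r<1-t\}} .
\end{gather*}
By convexity and the invariance of $\bar\psi_r$, the $\T$-average $u$ of
$\tilde u$ satisfies the same four inequalities. The second one gives
$|\sup u|\le1$ and $\{\bar\psi_r<1-t\}\subset\{u<2-t\}$.
\end{proof}

\subsection{An energy estimate}

\begin{lem}\label{lem_energy}
There is a constant $C$, independent of $t$, such that the potential $u$ of
Lemma~\ref{lem_smooth} satisfies
\[
\cJ(u)\ge-C,\qquad\int_X|f_u|\,\MA_\v(u)\le\frac Ct .
\]
\end{lem}

\begin{proof}
Let $j(s)=\cJ(su)$ for $s\in[0,1]$. By convexity of $p$, we have
$p_{su}\le-(1-s)\eta+1/t$. So \eqref{eq_second} gives
\[
j''(s)\ge\big((1-s)\eta-1/t\big)D_u(s).
\]
We have $I(u)\le t+1\le2t$. Also $j'(0)=\int_Xuf_0\MA_\v(0)\ge-C$, since $u$ is
bounded in $L^1$. It follows that $j(1)\ge j'(0)-2\ge-C$ and, by
\eqref{eq_Aubin}, that
\[
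j'(1)\ge\eta c_\v I(u)-C .
\]
On the other hand, by \eqref{eq_standing} and $0\le u+t\le2t$,
\[
j'(1)=\int_X(u+t)f_u\,\MA_\v(u)\le2+2C_0 .
\]
Hence $I(u)\le C$, and so $\int_X(1-u)\MA_\v(u)\le C$. By Markov's inequality,
the set $\{u<2-t\}$ has $\MA_\v(u)$-mass at most $C/t$. The positive part of
$f_u$ therefore has integral at most $C/t$. So does the negative part, because
$f_u$ has mean zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_J}}

We use convexity along geodesics \cite{Ch1,Lah2} in the following form.

\begin{lem}\label{lem_convex}
For $u,\varphi\in\K$ and $m=\max|\varphi-u|$,
\[
\cJ(\varphi)\ge\cJ(u)-m\int_X|f_u|\,\MA_\v(u).
\]
\end{lem}

\begin{proof}
For $\tau>0$, Chen \cite{Ch2} gives a unique smooth path
$(\varphi_s)_{s\in[0,1]}$ of K\"ahler potentials from $u$ to $\varphi$ with
\[
\big(\ddot\varphi_s-|d\dot\varphi_s|^2_{\varphi_s}\big)\,\omega_{\varphi_s}^n
=\tau\,\omega_u^n .
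\]
It is invariant by uniqueness. Since $p\le f$ and $f\ge-C$, inequality
\eqref{eq_second} gives $\frac{d^2}{ds^2}\cJ(\varphi_s)\ge-C\tau$. It remains
to show that $|\dot\varphi_0|\le m+\tau$, and to let $\tau\to0$.

Convexity in $s$ gives $\dot\varphi_0\le m$. The function
$\varphi_s-u+ms+\tau s(1-s)$ on $X\times[0,1]$ has no interior minimum. Indeed,
view $s$ as the real part of a complex variable. At such a minimum we would
have $\omega_0+dd^c\varphi_s\ge\omega_u+2\tau\,ds\wedge d^cs$ in all $n+1$
variables, and taking top powers contradicts the equation. So this function is
nonnegative, which gives $\dot\varphi_0\ge-m-\tau$.
\end{proof}

Fix $\varphi\in\K$, and take $u$ from Lemma~\ref{lem_smooth}. Then $|u|\le t$,
so Lemmas~\ref{lem_energy} and~\ref{lem_convex} give
\[
\cJ(\varphi)\ge-C-\big(t+\max|\varphi|\big)\frac Ct .
\]
Letting $t\to\infty$, we get $\cJ(\varphi)\ge-2C$. This proves
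Theorem~\ref{thm_J}. \qed

\section{The convexity hypothesis on a quadric}\label{sec_quadric}

\subsection{Setting}

Let $X\subset\bbP^5$ be defined by $q=Z_1Z_{-1}+Z_2Z_{-2}+Z_3Z_{-3}$. The torus
$\T=(\mathbb S^1)^3$ acts by $Z_{\pm i}\mapsto\tau_i^{\pm1}Z_{\pm i}$, and
$\v\equiv1$. The form $\omega_0=2dd^c\log|Z|^2\in2\pi c_1(X)$ is
K\"ahler--Einstein. Put $h_a=|Z_a|^2/|Z|^2$. We scale coordinates on
$\mathfrak t^*$ so that $\mu_0$ has components $x_i=h_i-h_{-i}$. The normalized
Duistermaat--Heckman measure $\mathrm{DH}$ is symmetric, and $x_1$ ranges over
$[-1,1]$.

We write potentials as $\varphi=2\phi$ and regard the functionals as functions
of $\phi$. Let $\MA(\phi)=e^FdV$ be the probability measure proportional to
$\omega_\varphi^4$, where $dV=\MA(0)$. For a function $b$ on $\Delta$, let
$E_b$ vanish at $0$ and have differential $b(\mu_\varphi)\MA(\phi)$. Put
$E=E_1$. The usual Mabuchi functional is $\M=\ent-\J$, where by \eqref{eq_ibp}
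\[
\J=4\Big(E(\phi)-\int_X\phi\,\MA(\phi)\Big).
\]

\subsection{The reduced delta invariant}

\begin{lem}\label{lem_delta}
We have $\delta_1^{\TC}(2\pi c_1(X))\ge5/4$.
\end{lem}

\begin{proof}
We first show that, for $i=1,2,3$ and all invariant $\phi$,
\begin{equation}\label{eq_MT}
10E(\phi)\le C-\log\int_Xe^{-5\phi}h_i\,dV-\log\int_Xe^{-5\phi}h_{-i}\,dV .
\end{equation}
Take $i=1$. The chart $\{Z_1=1\}$ of $X$ is $\bbC^4$, with coordinates
$z=(Z_{\pm2},Z_{\pm3})$, and the first circle acts on it by scalars. For
$s\in[0,1]$, put
\[
\Phi_s=\log|Z|^2+s\phi,\qquad
\Psi_s(z)=\inf_{\lambda\le0}\big(\Phi_s(e^{\lambda/2}z)-\lambda\big).
\]
The function $\Psi_s$ is psh by Kiselman's minimum principle
\cite[Theorem~I.7.5]{Dem}. The expression under the infimum is convex in
$\lambda$. Its derivative at $0$ is $-x_1$, where $x_1$ now denotes the first
component of $\mu_{s\varphi}$. So $\Psi_s\le\Phi_s$, with equality on
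$\{x_1>0\}$.

The function $\psi_s=\Psi_s-\log(1+|z|^2)$ is bounded. For the lower bound use
$|Z|^2\ge1+|z|^2$, and for the upper bound take $\lambda=-\log(1+|z|^2)$. It is
thus a bounded potential for the Fubini--Study form of $\bbP^4$. As $X$ has
degree two, its Monge--Amp\`ere probability measure equals $2\MA(s\phi)$ on the
open set $\{x_1>0\}$. By symmetry of $\mathrm{DH}$, this set carries all the
mass. Concavity of the Monge--Amp\`ere energy $E_\bbP$ of $\bbP^4$ now gives
\[
E_\bbP(\psi_s)-E_\bbP(\psi_{s'})
\ge2\int_{\{x_1>0\}}(\Psi_s-\Psi_{s'})\MA(s\phi)
\ge2(s-s')\int_{\{x_1>0\}}\phi\,\MA(s\phi).
\]
The chart $\{Z_{-1}=1\}$ gives potentials $\psi'_s$, and the same inequality
with $\{x_1<0\}$. Adding the two and summing over finer and finer subdivisions
of $[0,1]$, we obtain
\[
2E(\phi)\le E_\bbP(\psi_1)+E_\bbP(\psi'_1)+C .
\]
The Moser--Trudinger inequality of Ding and Tian \cite{DT} on $\bbP^4$ reads
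$5E_\bbP(\psi)\le-\log\int e^{-5\psi}dV_{\bbP^4}$. It extends to bounded
potentials by decreasing approximation. In the first chart, $h_1=|Z|^{-2}$, and
$dV$ and $dV_{\bbP^4}$ have densities proportional to $|Z|^{-8}$ and
$(1+|z|^2)^{-5}$. So $\Psi_1\le\Phi_1$ gives
$e^{-5\psi_1}dV_{\bbP^4}\ge C^{-1}e^{-5\phi}h_1dV$, and likewise in the second
chart. This proves \eqref{eq_MT}.

Put $m_a=\int_Xh_a\MA(\phi)$, and call $\phi$ balanced if $m_i=m_{-i}$ for all
$i$. Every $\TC$-orbit contains a balanced metric: push forward by a minimum
point of the proper function
$\gamma\mapsto\int_X\log(|\gamma Z|^2/|Z|^2)\MA(\phi)$ on $\TC$. Jensen's
inequality for the probability measure $h_a\MA(\phi)/m_a$ gives
\[
-m_a\log\int_Xe^{-5\phi}h_a\,dV\le\int_X(5\phi+F)h_a\,\MA(\phi)-m_a\log m_a .
\]
For balanced $\phi$, multiply \eqref{eq_MT} by $m_i$ and sum over $i$. Since
$\sum_ah_a=1$, we get $\ent\ge\frac54\J-C$, that is, $\M\ge\frac14\J-C$. As
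$\M$ is $\TC$-invariant, $\M\ge\frac14\J_{\TC}-C$ on all of $\K$. Hence
$\ent=\M+\J\ge\frac54\J_{\TC}-C$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_quadric}}

Delcroix \cite{Del} found that quadrics are destabilized by even soliton
weights concentrated near the ends of the moment interval. We use the same
mechanism for $\w$. Let $b$ be the multiple of $x_1^{2k}$ with
$\int b\,\mathrm{DH}=1$, where $k$ is so large that
$\beta:=\int|x_1|\,b\,\mathrm{DH}>9/10$. Set
\[
\w=8+\tfrac25(1-b),\qquad\delta\in(6/5,5/4).
\]
The Futaki invariant $\mathbf F_{1,\w}$ vanishes, since $\scal(\omega_0)=8$ and
$1-b$ is even with mean zero. By Lemma~\ref{lem_delta},
$\delta<\delta_1^{\TC}(\ka)$. The class $\Theta=(\delta-1)\ka$ is K\"ahler, and
$\check\w=4(\delta-1)+(b-1)/5$ is convex. The left side of
\eqref{eq_numerical} equals $\delta-6/5>0$. The hypothesis of \cite{DJ} on $\v$
holds trivially.

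We show that
\[
\M_{1,\w}=\M+\tfrac45(E-E_b)
=\int_X(F+4\phi)\,\MA(\phi)-\tfrac{16}5E-\tfrac45E_b
\]
is unbounded below. For $s\ge0$, let $\sigma_s$ multiply $Z_1$ and $Z_{-1}$ by
$e^{s/2}$, and put $\phi_s=\log(|\sigma_sZ|^2/|Z|^2)$. The corresponding metric
is the pullback of the Fubini--Study metric of $X_s=\sigma_s(X)$, which has
equation
\[
q_s=e^{-s}Z_1Z_{-1}+Z_2Z_{-2}+Z_3Z_{-3}.
\]
The volume form of $X_s$ is a fixed multiple of $|dq_s|^2|Z|^{-10}|R_s|^2$,
where $R_s$ is the Poincar\'e residue form of $q_s$. We have
$\sigma_s^*R_s=e^sR_0$, and $|dq_s|\le|Z|$ with equality at $s=0$. Hence
$F+4\phi_s\le2s$.

Next, $\dot\phi_s=h\circ\sigma_s$, where $h=h_1+h_{-1}\ge|h_1-h_{-1}|$. Hence
$\frac d{ds}E_b(\phi_s)\ge\beta$. Also $\frac d{ds}E(\phi_s)$ is the mean of
$h$ on $X_s$, which tends to its mean on $X_\infty$. The affine cone over
$X_\infty$ is the product of $\bbC^2$ with a cone of dimension three. For the
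Gaussian measure on it, the squared norms of the two factors are independent
Gamma variables with parameters $2$ and $3$. So the mean of $h$ is $2/5$.
Altogether,
\[
\limsup_{s\to\infty}\frac{\M_{1,\w}(\phi_s)}s
\le2-\frac{32}{25}-\frac45\beta<0 .
\]
A $(1,\w)$-cscK metric would minimize $\M_{1,\w}$ \cite[Corollary~1]{Lah2}, so
there is none.

Lastly, $\delta_1^{\TC}(\ka)$ is finite, so $\delta$ has the form
$\delta_1^{\TC}(\ka)-\varepsilon$ used in \cite{DJ}. Indeed,
$E_b-E\le\sup\phi-E\le C\J+C$ gives $\M_{1,\w}\ge\ent-C\J-C$, and an infinite
value would make the invariant functional $\M_{1,\w}$ coercive. \qed

\begin{thebibliography}{Lah23}

\bibitem[BK07]{BK} Z.~B\l ocki and S.~Ko\l odziej, \emph{On regularization of
plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007).

\bibitem[Che00a]{Ch1} X.~X.~Chen, \emph{On the lower bound of the Mabuchi
energy and its application}, Int. Math. Res. Not. (2000).

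\bibitem[Che00b]{Ch2} X.~X.~Chen, \emph{The space of K\"ahler metrics},
J. Differential Geom. 56 (2000).

\bibitem[Che21]{GC} G.~Chen, \emph{The J-equation and the supercritical
deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Chi16]{Chi} I.~Chiose, \emph{The K\"ahler rank of compact complex
manifolds}, J. Geom. Anal. 26 (2016).

\bibitem[DR17]{DR} T.~Darvas and Y.~A.~Rubinstein, \emph{Tian's properness
conjectures and Finsler geometry of the space of K\"ahler metrics},
J. Amer. Math. Soc. 30 (2017).

\bibitem[Deb56]{Deb} G.~Debreu, \emph{Market equilibrium},
Proc. Natl. Acad. Sci. USA 42 (1956).

\bibitem[Del24]{Del} T.~Delcroix, \emph{Weight sensitivity in K-stability of
Fano varieties}, arXiv:2411.07864.

\bibitem[DJ25]{DJ} T.~Delcroix and S.~Jubert, \emph{Numerical invariants for
weighted cscK metrics}, arXiv:2503.01680.

\bibitem[Dem12]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential
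geometry}, online book, 2012.

\bibitem[DJL25]{DJL} E.~Di~Nezza, S.~Jubert and A.~Lahdili, \emph{Weighted cscK
metric (II): the continuity method}, arXiv:2503.22183.

\bibitem[DT92]{DT} W.~Ding and G.~Tian, \emph{The generalized Moser--Trudinger
inequality}, in Nonlinear Analysis and Microlocal Analysis, World Scientific,
1992.

\bibitem[FO18]{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano
varieties and anticanonical divisors}, Tohoku Math. J. 70 (2018).

\bibitem[HL24]{HL} J.~Han and Y.~Liu, \emph{On the existence of weighted-cscK
metrics}, arXiv:2406.10939.

\bibitem[H\"or94]{Hor} L.~H\"ormander, \emph{Notions of convexity},
Birkh\"auser, 1994.

\bibitem[Lah19]{Lah1} A.~Lahdili, \emph{K\"ahler metrics with constant weighted
scalar curvature and weighted K-stability}, Proc. London Math. Soc. 119 (2019).

\bibitem[Lah23]{Lah2} A.~Lahdili, \emph{Convexity of the weighted Mabuchi
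functional and the uniqueness of weighted extremal metrics},
Math. Res. Lett. 30 (2023).

\bibitem[LSY15]{LSY} H.~Li, Y.~Shi and Y.~Yao, \emph{A criterion for the
properness of the K-energy in a general K\"ahler class}, Math. Ann. 361 (2015).

\bibitem[Liu26]{Liu} J.~Liu, \emph{The J-equation at the birational minimal
slope}, arXiv:2609.28411.

\bibitem[Pop16]{Pop} D.~Popovici, \emph{Sufficient bigness criterion for
differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[SW08]{SW} J.~Song and B.~Weinkove, \emph{On the convergence and
singularities of the J-flow with applications to the Mabuchi energy},
Comm. Pure Appl. Math. 61 (2008).

\bibitem[Sun15]{Sun} W.~Sun, \emph{The general J-flows}, arXiv:1507.08890.

\bibitem[Wei06]{Wei} B.~Weinkove, \emph{On the J-flow in higher dimensions and
the lower boundedness of the Mabuchi energy}, J. Differential Geom. 73 (2006).

\bibitem[Yau78]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact
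K\"ahler manifold and the complex Monge--Amp\`ere equation, I},
Comm. Pure Appl. Math. 31 (1978).

\bibitem[Zha21]{Zha} K.~Zhang, \emph{Continuity of delta invariants and twisted
K\"ahler--Einstein metrics}, Adv. Math. 388 (2021).

\end{thebibliography}
\end{document}
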